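\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,mathtools,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inter}{int}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\han}{\mathfrak{H}}
\newcommand{\sT}{\mathbf{T}}
\newcommand{\fT}{\mathbb{T}}
\newcommand{\ti}{\mathrm{t}}
\newcommand{\sym}[1]{\operatorname{S}_{#1}(\R)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introcor}{Corollary \ref{c:artin}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of a tracial Positivstellensatz]{A short proof of the
Positivstellensatz for univariate trace polynomials}
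\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep, Pascoe and Vol\v{c}i\v{c} characterized the univariate trace polynomials
that are positive semidefinite on all symmetric matrices satisfying a regular
system of pure tracial constraints. This note gives a shorter proof of their
theorem in full generality. The Positivstellensatz for matrices of a fixed size,
on which the original argument depends, is replaced by a classical determinantal
identity. Besides elementary linear algebra and convexity, the proof uses only
the Krivine--Stengle theorem. It also shows that $d$ explicit traces of squares
suffice for all inequalities in $x,\Tr(x),\dots,\Tr(x^{2d})$.
\end{abstract}

\maketitle

\section{Introduction}

A real polynomial in the symbols $x,\Tr(x),\Tr(x^2),\dots$ is called a univariate
trace polynomial. Reading $\Tr$ as the normalized trace, one can substitute a
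symmetric matrix of any size for $x$. Klep, Pascoe and Vol\v{c}i\v{c}
\cite[Theorem 3.2]{KPV} found algebraic certificates for the positivity of all
these evaluations, both globally and under constraints. In this note we give a
simpler proof of their theorem.

The original proof has three external inputs. The solution of the truncated
Hamburger moment problem turns positivity on matrices into positivity on a
semialgebraic set defined by a Hankel matrix. The Krivine--Stengle theorem then
gives a certificate involving the coefficients of the characteristic polynomial
of that matrix. Finally, these coefficients are expressed through traces of
squares by a second Positivstellensatz, the one of Klep, \v{S}penko and
Vol\v{c}i\v{c} for trace polynomials in generic matrices of a fixed size
\cite[Theorem 4.13]{KSV}.

The last input is the heaviest, and it can be dispensed with. To see how, write
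$t_j=\Tr(x^j)$ and $t_0=1$, and consider
\begin{equation}\label{e:h}
\Delta_k=\det(t_{i+j})_{i,j=0}^k,\qquad
h_k=\det\begin{pmatrix}
t_0&t_1&\cdots&t_k\\
\vdots&\vdots&&\vdots\\
t_{k-1}&t_k&\cdots&t_{2k-1}\\
1&x&\cdots&x^k
\end{pmatrix}.
\end{equation}
Expansion along the last row gives
\begin{equation}\label{e:key}
\Tr(h_k^2)=\Delta_{k-1}\Delta_k.
\end{equation}
By Sylvester's criterion, the Hankel matrix $(t_{i+j})_{i,j=0}^d$ is therefore
positive definite exactly where $\Tr(h_1^2),\dots,\Tr(h_d^2)$ are positive. If
the Krivine--Stengle theorem is applied with these $d$ polynomials as
constraints, its output is already written in traces of squares. In the
unconstrained case this yields the following sharper form of
\cite[Corollary 3.8]{KPV}.

\begin{introcor}
A polynomial $f$ in $x,\Tr(x),\dots,\Tr(x^{2d})$ is positive semidefinite at
every symmetric matrix precisely when it is a quotient of sums of products of
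squares and traces of squares. The only traces of squares needed are
$\Tr(h_1^2),\dots,\Tr(h_d^2)$.
\end{introcor}

The full result is Theorem \ref{t:main}. Its conditions (i)--(iv) are those of
\cite[Theorem 3.2]{KPV}, under the same hypotheses, and (v) is the sharper
certificate. The proof rests on \eqref{e:key} (Proposition \ref{p:key}) and on
one approximation statement (Proposition \ref{p:approx}), which settles two
implications at once.

The ingredients have a long history. The $h_k$ are the classical orthogonal
polynomials of a moment sequence, and \eqref{e:key} is the formula for their
norms \cite[Section 2.2]{Sze}. The case $k=2$ is the opening example of
\cite{KPV}, although it plays no role in the proof there. Diagonalizing a
quadratic form to obtain finitely many scalar inequalities is also familiar from
matrix versions of Hilbert's 17th problem \cite{GR,PS}. On the geometric side,
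Lemma \ref{l:hull} is the standard duality between moments and nonnegative
univariate polynomials. Acevedo and Blekherman \cite[Section 4]{AB} used this
duality to describe the limits of vectors of power means. From their description,
Debus and Schabert \cite{DS} obtained an elementary proof of
Positivstellens\"atze for pure trace polynomials by reduction to the classical
ones, and the geometric half of our argument follows the same route. Our
contribution is the direct passage to traces of squares, together with the
resulting short proof of all the equivalences. The earlier arguments for this
passage that we know of, \cite[Proposition 2.4]{KPV} and its analog for states
\cite[Proposition 4.2]{KMVW}, go through generic matrices.

\section{Univariate trace polynomials}

This section fixes the notation, mostly taken from \cite{KPV}, proves
\eqref{e:key}, and states the Krivine--Stengle theorem. Throughout,
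$d\in\N=\{1,2,\dots\}$ is fixed.

Let $t_j=\Tr(x^j)$ for $j\in\N$ be independent indeterminates, and let $t_0=1$.
The rings of {\bf pure trace polynomials} and of {\bf trace polynomials} are
$\sT=\R[t_1,t_2,\dots]$ and $\fT=\sT[x]$. For $e\in\N$ put
$\sT_e=\R[t_1,\dots,t_e]$ and $\fT_e=\sT_e[x]$. The rule $x^j\mapsto t_j$ for
$j\ge0$ extends to a $\sT$-linear map $\Tr:\fT\to\sT$.

Write $\sym{n}$ for the set of real symmetric $n\times n$ matrices. The value
$f(X)\in\sym{n}$ of $f\in\fT$ at $X\in\sym{n}$ is obtained by substituting $X$
for $x$ and $\frac1n\tr(X^j)I_n$ for $t_j$. For $S\subset\sT$, let $\cK_S$
consist of the real symmetric matrices $X$, of all sizes, with $s(X)\succeq0$
for every $s\in S$.

\subsection{Preorderings and Hankel determinants}

A {\it preordering} in a commutative ring is a subset that contains all squares
and is closed under sums and products. Let $\han_k=(t_{i+j})_{i,j=0}^k$ be the
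Hankel matrix, so that $\Delta_k=\det\han_k$ and $\Delta_0=1$. Define
$\sigma_1,\dots,\sigma_{d+1}\in\sT_{2d}$ by
\begin{equation}\label{e:char}
\det(yI+\han_d)=y^{d+1}+\sigma_1y^d+\cdots+\sigma_{d+1}.
\end{equation}
They generate a preordering $\Pi_d$ in $\sT_{2d}$. The elements $\Tr(h^2)$ with
$h\in\fT$ generate a preordering $\Omega$ in $\sT$. With $h_k$ as in
\eqref{e:h}, set
$$\omega_k=\Tr(h_k^2)\in\Omega.$$

\begin{prop}\label{p:key}
For every $k\in\N$ we have
$\omega_k=\Delta_{k-1}\Delta_k\in\sT_{2k}\setminus\{0\}$.
\end{prop}

\begin{proof}
Let $c_0,\dots,c_k\in\sT$ be the cofactors of the last row of $\han_k$. Then
$h_k=\sum_jc_jx^j$ and $c_k=\Delta_{k-1}$. For $0\le i\le k$, the element
$\Tr(x^ih_k)=\sum_jc_jt_{i+j}$ is the determinant of $\han_k$ with its last row
replaced by $(t_i,\dots,t_{i+k})$. This is $\Delta_k$ if $i=k$, and it vanishes
if $i<k$ because two rows agree. Hence
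$$\omega_k=\sum_{i=0}^kc_i\Tr(x^ih_k)=\Delta_{k-1}\Delta_k.$$
The variable $t_{2k}$ occurs in $\han_k$ only in the lower right corner, so its
coefficient in $\Delta_k$ is $\Delta_{k-1}$. By induction, no $\Delta_k$ is zero.
\end{proof}

\subsection{Trace polynomials as functions on affine space}

Square brackets denote ordinary evaluation of polynomials. Thus for $g\in\fT_e$
and $(\lambda,\gamma)\in\R\times\R^e$, the number $g[\lambda,\gamma]$ is the value
of $g$ at $x=\lambda$, $t_j=\gamma_j$. We omit $\lambda$ when $g$ is pure. For a
finite set $S\subset\sT_{2d}$ let
$$L_S=\{\gamma\in\R^{2d}\colon \han_d[\gamma]\succeq0,\ s[\gamma]\ge0
\text{ for all }s\in S\}.$$

The two kinds of evaluation are linked by the {\it moment vector}
$$m_e(X)=\left(\tfrac1n\tr(X),\dots,\tfrac1n\tr(X^e)\right),\qquad X\in\sym{n}.$$
Namely, diagonalizing $X$ shows that for $g\in\fT_e$,
\begin{equation}\label{e:eig}
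\text{the eigenvalues of $g(X)$ are the $g[\lambda,m_e(X)]$, for $\lambda$ an
eigenvalue of $X$.}
\end{equation}
For a scalar $a\in\R$ we have $m_e(a)=(a,\dots,a^e)$, and
$\han_d[m_{2d}(a)]=(a^ia^j)_{i,j}\succeq0$. The vector $m_{2d}(X)$ is an average
of such points, so it lies in the closed convex set $L_\emptyset$. Consequently
\begin{equation}\label{e:KL}
X\in\cK_S\iff m_{2d}(X)\in L_S.
\end{equation}

\begin{lem}\label{l:signs}
Let $\gamma\in\R^{2d}$.
\begin{enumerate}[(a)]
\item $\han_d[\gamma]\succeq0$ if and only if
$\sigma_1[\gamma],\dots,\sigma_{d+1}[\gamma]\ge0$.
\item If $\omega_1[\gamma],\dots,\omega_d[\gamma]>0$, then
$\han_d[\gamma]\succ0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $\sigma_j[\gamma]$ are the elementary symmetric functions of the
eigenvalues of $\han_d[\gamma]$, which gives the forward implication. If they
are all nonnegative, then \eqref{e:char} evaluated at $\gamma$ has no root $y>0$,
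so no eigenvalue is negative.

(b) Proposition \ref{p:key} and $\Delta_0=1$ give $\Delta_k[\gamma]>0$ for
$k=0,\dots,d$ in turn. Now apply Sylvester's criterion.
\end{proof}

The only result we need from real algebraic geometry is the following textbook
theorem.

\begin{thm}[{Krivine--Stengle \cite[Theorem 2.2.1]{Mar}}]\label{t:ks}
Let $T$ be the preordering generated by a finite set
$G\subset\R[y_1,\dots,y_N]$, and let $W\subseteq\R^N$ be the set where all
elements of $G$ are nonnegative. A polynomial $g$ is nonnegative on $W$ if and
only if $p_1g=g^{2k}+p_2$ for some $p_1,p_2\in T$ and $k\in\N$.
\end{thm}

Allowing $k=0$ makes no difference, since the identity can be multiplied by
$g^2$. We also record that
\begin{equation}\label{e:den}
g\ge0\text{ on }W\quad\Longrightarrow\quad
pg\in T\text{ for some }p\in T\setminus\{0\}.
\end{equation}
Indeed, take $p=1$ if $g=0$, and $p=p_1$ if $p_1\neq0$. In the remaining case
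$p_2=-g^{2k}$, and $p=4g^{2k}\ne0$ satisfies $pg=g^{2k}(g+1)^2+p_2(g-1)^2\in T$.

\section{The Positivstellensatz}

We now prove the constrained Positivstellensatz (Theorem \ref{t:main}) and then
specialize it to global positivity (Corollary \ref{c:artin}).

\subsection{Main result}

It remains to show that matrices supply enough moment vectors. Let
$C_e\subseteq\R^e$ be the convex hull of the curve $\{m_e(a)\colon a\in\R\}$. The
next lemma is classical; cf.\ \cite[Section 4]{AB}.

\begin{lem}\label{l:hull}
The interior of $C_e$ is dense in $C_e$, and the closure of $C_{2d}$ is
$L_\emptyset$.
\end{lem}

\begin{proof}
Every affine function on $\R^e$ has the form $\Tr(p)$ with $p\in\R[x]$ of degree
at most $e$, and its value at $m_e(a)$ is $p(a)$. Hence no nonzero affine
function vanishes on $C_e$. A convex set that lies in no affine hyperplane has
dense interior, which proves the first claim.

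The set $L_\emptyset$ is closed and convex and contains every $m_{2d}(a)$, so it
contains $\overline{C_{2d}}$. Conversely, let $\gamma\notin\overline{C_{2d}}$. By
separation, some affine function $\Tr(p)$ is nonnegative on $C_{2d}$ and negative
at $\gamma$. Then $p\ge0$ on $\R$, so factoring $p$ over $\mathbb{C}$ gives
$p=u^2+v^2$ with $u,v\in\R[x]$ of degree at most $d$. Their coefficient vectors
$\mathbf u,\mathbf v\in\R^{d+1}$ satisfy
$$\mathbf u^\ti\,\han_d[\gamma]\,\mathbf u+
\mathbf v^\ti\,\han_d[\gamma]\,\mathbf v=\Tr(p)[\gamma]<0,$$
so $\gamma\notin L_\emptyset$.
\end{proof}

\begin{prop}\label{p:approx}
Let $U\subseteq\R\times L_\emptyset$ be nonempty and open in $\R^{1+2d}$, and let
$q\in\fT_e\setminus\{0\}$ with $e\ge2d$. Then some diagonal matrix $X$ has an
eigenvalue $\lambda$ such that
$$(\lambda,m_{2d}(X))\in U\qquad\text{and}\qquad q[\lambda,m_e(X)]\neq0.$$
\end{prop}

\begin{proof}
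By Lemma \ref{l:hull}, $U$ meets $\R\times C_{2d}$. Since $C_e$ projects onto
$C_{2d}$, the open set $U\times\R^{e-2d}$ meets $\R\times C_e$. By Lemma
\ref{l:hull} again, it meets $\R\times\inter C_e$. This intersection is nonempty
and open, so it contains a point $(\lambda,\gamma)$ with
$q[\lambda,\gamma]\neq0$. Write $\gamma=\sum_{i=1}^rw_im_e(a_i)$ with $w_i>0$ and
$\sum_iw_i=1$, and put
$$X_n=\lambda I_1\oplus\bigoplus_{i=1}^r a_iI_{\lceil nw_i\rceil}.$$
Then $m_e(X_n)\to\gamma$ as $n\to\infty$. Both required conditions are open, so
$X=X_n$ satisfies them for large $n$.
\end{proof}

As in \cite{KPV}, we assume that $L_S$ is {\it regular closed}, meaning that
$L_S=\overline{\inter L_S}$ in $\R^{2d}$.

\begin{thm}\label{t:main}
Let $S\subset\sT_{2d}$ be a finite set such that $L_S$ is regular closed. Denote
by $P$ and $Q_0$ the preorderings in $\fT_{2d}$ generated by $S\cup\Pi_d$ and by
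$S\cup\{\omega_1,\dots,\omega_d\}$, respectively, and by $Q$ the preordering in
$\fT$ generated by $S\cup\Omega$. For $f\in\fT_{2d}$, these conditions are
equivalent:
\begin{enumerate}[(i)]
\item $f(X)\succeq0$ whenever $X\in\cK_S$;
\item $p_1f=f^{2k}+p_2$ for some $p_1,p_2\in P$ and $k\in\N$;
\item $f\ge0$ on $\R\times L_S$;
\item $qf\in Q$ for some $q\in Q\setminus\{0\}$;
\item $qf\in Q_0$ for some $q\in Q_0\setminus\{0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Leftrightarrow$(iii) The preordering $P$ is generated by
$S\cup\{\sigma_1,\dots,\sigma_{d+1}\}$. By Lemma \ref{l:signs}(a), the set where
these generators are nonnegative is $\R\times L_S$. Apply Theorem \ref{t:ks}.

(iii)$\Rightarrow$(v) Let $W\subseteq\R^{1+2d}$ be the set where the generators
of $Q_0$ are nonnegative. By Proposition \ref{p:key},
$\omega=\omega_1\cdots\omega_d$ lies in $Q_0\setminus\{0\}$. At a point of $W$
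where $\omega$ does not vanish, all the $\omega_k$ are positive, so this point
belongs to $\R\times L_S$ by Lemma \ref{l:signs}(b). Hence $\omega f\ge0$ on $W$.
By \eqref{e:den} there is $p\in Q_0\setminus\{0\}$ with $p\omega f\in Q_0$. Take
$q=p\omega$.

(v)$\Rightarrow$(iv) This holds because $Q_0\subseteq Q$.

(iii)$\Rightarrow$(i) This follows from \eqref{e:eig} and \eqref{e:KL}.

(i)$\Rightarrow$(iii) and (iv)$\Rightarrow$(iii) Under either hypothesis there
are $e\ge2d$ and $q\in\fT_e\setminus\{0\}$ such that
\begin{equation}\label{e:both}
q(X)\succeq0\quad\text{and}\quad(qf)(X)\succeq0\qquad\text{for all }X\in\cK_S.
\end{equation}
Under (i), take $q=1$. Under (iv), take the given $q$ and note that all elements
of $Q$ are positive semidefinite on $\cK_S$. Indeed, the values of trace
polynomials at $X\in\sym{n}$ are commuting symmetric matrices, and $\Tr(h^2)$
evaluates to $\frac1n\tr(h(X)^2)I_n\succeq0$.

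Suppose that the open set $U=\{\beta\in\R\times\inter L_S\colon f[\beta]<0\}$ is
nonempty, and let $X$ and $\lambda$ be given by Proposition \ref{p:approx}. Then
$X\in\cK_S$ by \eqref{e:KL}. By \eqref{e:eig}, the numbers
$$q[\lambda,m_e(X)]\qquad\text{and}\qquad
q[\lambda,m_e(X)]\cdot f[\lambda,m_{2d}(X)]$$
are eigenvalues of $q(X)$ and $(qf)(X)$. They are nonzero and have opposite
signs, contrary to \eqref{e:both}. Therefore $f\ge0$ on $\R\times\inter L_S$, and
hence on its closure $\R\times L_S$.
\end{proof}

\begin{rem}
The denominator $q$ in (iv) may involve $t_j$ with $j>2d$. This is why
Proposition \ref{p:approx} allows every $e\ge2d$, whereas its counterpart
\cite[Proposition 3.1]{KPV} is stated for $e=2d$. The proof above also covers
the case $L_S=\emptyset$.
\end{rem}

\begin{rem}
We never needed the statement that each $\sigma_j$ is a quotient of elements of
$\Omega$ \cite[Proposition 2.4]{KPV}, but it too follows by cofactor expansion.
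For $J\subseteq\{0,\dots,d\}$ let $D_J=\det(t_{i+j})_{i,j\in J}$, with
$D_\emptyset=1$. Run the proof of Proposition \ref{p:key} with the monomials
$x^j$ for $j\in J\neq\emptyset$. It shows that $D_{J\setminus\{\max J\}}D_J$ is a
nonzero trace of a square. By induction every $D_J$ is a quotient of elements of
$\Omega$, and hence so is $\sigma_j=\sum_{|J|=j}D_J$.
\end{rem}

\subsection{Global positivity}

Without constraints the regularity hypothesis holds automatically.

\begin{cor}\label{c:artin}
A polynomial $f$ in $x,\Tr(x),\dots,\Tr(x^{2d})$ is positive semidefinite at
every symmetric matrix precisely when it is a quotient of sums of products of
squares and traces of squares. The only traces of squares needed are
$\Tr(h_1^2),\dots,\Tr(h_d^2)$.
\end{cor}

\begin{proof}
By Lemma \ref{l:hull}, $L_\emptyset$ is the closure of the open set
$\inter C_{2d}$, so it is regular closed. The claims are the equivalence of (i),
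(iv) and (v) in Theorem \ref{t:main} for $S=\emptyset$.
\end{proof}

\begin{rem}
The one input we have kept from the original proof is Theorem \ref{t:ks}.
Something of this kind is unavoidable, because Theorem \ref{t:main} implies
Artin's solution of Hilbert's 17th problem in $d$ variables by a substitution.

To see this, let $B=\R[t_1,t_3,\dots,t_{2d-1}]$. Define a $B$-algebra
homomorphism $\rho:\fT_{2d}\to B$ by $\rho(x)=0$ and, recursively,
$$\rho(t_{2j})=1+d\sum_{i=0}^{j-1}\rho(t_{i+j})^2,\qquad j=1,\dots,d.$$
Let $\mathbf e_0,\dots,\mathbf e_d$ be the standard basis of $B^{d+1}$, and put
$\mathbf v_{ij}=\mathbf e_i+d\,\rho(t_{i+j})\,\mathbf e_j$. Comparing entries
gives
$$d\,\rho(\han_d)=\sum_{0\le i<j\le d}\mathbf v_{ij}\mathbf v_{ij}^\ti
+\sum_{j=0}^dj\,\mathbf e_j\mathbf e_j^\ti.$$
By the Cauchy--Binet formula, the principal minors of $\rho(\han_d)$ are sums of
squares in $B$. Hence so are all elements of $\rho(P)$, where $S=\emptyset$. Now
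any nonzero $g\in B$ that is nonnegative on $\R^d$ satisfies (i). Applying $\rho$
to (ii) gives $\rho(p_1)g=g^{2k}+\rho(p_2)\neq0$, so $g$ is a quotient of sums of
squares.
\end{rem}

\end{document}
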